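# Invariant Lagrangian subbundles and the Conley–Zehnder index: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macarini and Paternain proved that a continuous invariant Lagrangian subbundle of a non-degenerate Reeb flow controls the parities of the Conley–Zehnder indices. As a result, the differential in positive equivariant symplectic homology vanishes. We give a proof without their determinant calculation. A symplectic path that preserves a Lagrangian subspace is homotopic to its mirror image, so its index satisfies $\mu=-\mu$.

## 1. The theorem

Let $(W^{2n},\omega)$, $n\ge2$, be a compact symplectic manifold with contact type boundary $(M,\xi=\ker\alpha)$. As in [MP], assume that:

- $\omega$ integrates to zero over every map $\mathbb T^2\to W$, and $c_1(TW)=0$;
- $\pi_1(M)\to\pi_1(W)$ is injective;
- $\alpha$ is non-degenerate.

For a free homotopy class $a$ in $W$, let $\mathcal P^a_k(\alpha)$ be the set of good periodic Reeb orbits in $a$ with Conley–Zehnder index $k$. Let $SH_*^{S^1,a,+}(W)$ be the rational $S^1$-equivariant symplectic homology in the class $a$, or its positive part if $a=0$.

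**Theorem** ([MP, Theorem 2.1]). *Suppose that the linearized Reeb flow preserves a continuous Lagrangian subbundle $E\subset\xi$. Then:*

1. *Every contractible periodic orbit has even index. If $E$ is orientable, every periodic orbit has even index.*
2. *Freely homotopic periodic orbits have indices of the same parity.*
3. *For every $a$ and $k$,*
$$SH_k^{S^1,a,+}(W)\cong\bigoplus_{\gamma\in\mathcal P^a_k(\alpha)}\mathbb Q .$$

In (2) the homotopy is in $M$, where $E$ is defined, exactly as in the proof in [MP]. In (3), $a$ is any class in $W$.

### Previous work

The simplest proof of the full theorem that I know is the original one. It has three steps.

- It quotes the formula $(-1)^{\mu(\gamma)}=(-1)^{n-1}\operatorname{sign}\det(I-P)$, where $P$ is the linearized return map.
- It writes $P$ in block triangular form, with diagonal blocks $A$ and $(A^t)^{-1}$, and calculates $\det(I-P)=(-1)^{n-1}\det(I-A)^2/\det A$.
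- It identifies the sign of $\det A$ with the value of the Stiefel–Whitney class $w_1(E)$ on $\gamma$.

For three-dimensional Anosov flows with orientable $E$, it is enough to observe that all orbits are positive hyperbolic. See [Ba, §3], which also credits independent work of Vaugon. For hyperbolic orbits, the description of the index as the winding number of the invariant subspaces goes back to [CRL, Ro]; see also [Me]. In the theorem, however, orbits need not be hyperbolic and $E$ need not be orientable.

### What is new

The new contribution is the proof in §3. One linear homotopy replaces both the parity formula and the determinant calculation. Taking the direct sum of two orbits then replaces the Stiefel–Whitney class, and no orbit ever has to be shown to be odd. From [MP] we keep only the block triangular form, which expresses invariance, and the passage from parity to homology.

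The argument also controls the index itself, not just its parity (§4). The appendix treats the difference between homotopy classes in $M$ and in $W$. This point is left implicit in [MP] and concerns both proofs equally.

## 2. Standard facts

Call a continuous path $\Psi:[0,1]\to Sp(2m)$ *admissible* if $\Psi_0=I$ and $1$ is not an eigenvalue of $\Psi_1$. The index of a periodic orbit $\gamma$ is the Conley–Zehnder index $\mu$ of the admissible path given by the linearized flow in a symplectic trivialization of $\gamma^*\xi$. We use four formal properties of $\mu$.

- **Homotopy.** $\mu$ is constant along homotopies of admissible paths.
- **Sum.** $\mu(\Psi\oplus\Psi')=\mu(\Psi)+\mu(\Psi')$.
- **Trivialization.** Changing the trivialization by a loop in $Sp(2m)$ changes $\mu$ by an even integer that depends only on the free homotopy class of the loop.
- **Mirror.** $\mu(R\Psi R)=-\mu(\Psi)$, where $R=\operatorname{diag}(I,-I)$ is complex conjugation on $\mathbb R^m\oplus i\mathbb R^m$.

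For the first three see [SZ, G1]. The last is visible in the definition. To define $\mu$, one extends $\Psi$, avoiding the eigenvalue $1$, to one of two fixed diagonal matrices, and counts the half-turns of the complex determinant of the unitary part [G1]. Conjugation by $R$ fixes diagonal matrices and reverses the direction of turning.

We also use the same Floer-theoretic background as [MP]. The action filtration gives a spectral sequence converging to $SH_*^{S^1,a,+}(W)$. One of its pages consists of a copy of $\mathbb Q$ in total degree $\mu(\gamma)$ for each good orbit $\gamma$ in $a$. Its differentials lower the total degree by one [FSK]; see also [G2, §3].

## 3. The proof

**Lemma.** *If $\Psi$ is admissible and every $\Psi_t$ preserves $\mathbb R^m\oplus0$, then $\mu(\Psi)=0$.*

*Proof.* Write
$$\Psi=\begin{pmatrix}A&B\\0&C\end{pmatrix},\qquad \Psi^s=\begin{pmatrix}A&sB\\0&C\end{pmatrix}\quad(-1\le s\le1).$$
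For $s\neq0$, the path $\Psi^s$ is the conjugate of $\Psi$ by $\operatorname{diag}(I,sI)$, which only rescales the symplectic form. So $\Psi^s$ is symplectic, starts at $I$, and has the same eigenvalues as $\Psi$. By continuity this also holds at $s=0$. Since $\Psi^s=R\Psi R$ at $s=-1$,
$$\mu(\Psi)=\mu(R\Psi R)=-\mu(\Psi).\qquad\square$$

*Proof of the Theorem.* Parametrize all orbits by $\mathbb R/\mathbb Z$.

(1) In both cases $\gamma^*E$ is an orientable bundle over the circle, so it has a frame $(e_i)$. Make the frame orthonormal for a compatible complex structure $J$. Then $(e_i,Je_i)$ is a symplectic trivialization of $\gamma^*\xi$ in which $E$ is $\mathbb R^{n-1}\oplus 0$. By the Lemma, the index is $0$ in this trivialization. It is therefore even in every trivialization.

(2) If $\gamma$ and $\gamma'$ are freely homotopic, then $\gamma^*E\cong\gamma'^*E$, so $\gamma^*E\oplus\gamma'^*E$ is orientable. Apply the argument of (1) to the direct sum of the two linearized flows. It shows that $\mu(\gamma)+\mu(\gamma')$ is even.

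(3) The differentials of the spectral sequence change the parity of the index and preserve the free homotopy class. (See the appendix if $a$ contains several classes of $M$.) By (2), they vanish. $\square$

## 4. The index itself

This section is not needed for the Theorem. It records what the Lemma gives beyond parity. For hyperbolic orbits, the proposition also follows from the winding number description cited in §1.

**Proposition.** *Under the hypotheses of the Theorem, every contractible orbit has index $0$ in a trivialization that extends over a spanning disc. Orbits that are freely homotopic in $M$ have equal indices in trivializations that extend over the homotopy.*

*Proof.* For the first claim, choose the frame in the proof of (1) over a whole spanning disc in $M$.

For the second, let $h$ be a homotopy from $\gamma$ to $\gamma'$, and let $h_0$ be the constant homotopy at $\gamma$. A given trivialization of $h^*\xi$ induces one of $h_0^*\xi\oplus h^*\xi$. In it, the indices over the two boundary circles are $2\mu(\gamma)$ and $\mu(\gamma)+\mu(\gamma')$.

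A frame of the orientable bundle $h_0^*E\oplus h^*E$ gives a second trivialization over the annulus. In this one both indices are $0$, by the Lemma. The change of trivialization shifts both indices by the same amount, so $\mu(\gamma)=\mu(\gamma')$. $\square$

**Corollary.** *For every $n\ge2$, no non-degenerate Reeb flow on the standard contact sphere $S^{2n-1}$ preserves a continuous Lagrangian subbundle.*

*Proof.* The ball has $SH^{S^1,+}_{n+1}\cong\mathbb Q$ (see [BO]), so some orbit has index $n+1\neq0$. All orbits are contractible, which contradicts the Proposition. $\square$

The case $n=2$ is [MP, Theorem 2.4]. Parity alone gives this contradiction only for even $n$.

## Appendix. Homotopy classes in $M$ and in $W$

Floer cylinders obviously preserve free homotopy classes in $W$. This suffices for (3) when $a$ contains at most one class of $M$, for example when $a=0$, or when $M$ is connected and $\pi_1(M)\to\pi_1(W)$ is an isomorphism. In general, an injective homomorphism can merge conjugacy classes. We therefore check that for $a\ne0$ the class in $M$ is preserved too. The argument is the integrated maximum principle of [AS, Lemma 7.2], and it does not involve $E$.

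**Floer data.** Let $\widehat W=W\cup([1,\infty)\times M)$, with $\lambda=r\alpha$ on the end. We use the model of equivariant symplectic homology in [BO, §§2.2–2.3]. There the differential and the continuation maps count solutions $u:\mathbb R\times S^1\to\widehat W$ of equations
$$\partial_su+J(\partial_tu-X_H)=0,$$
where $H$ and $J$ depend on $(s,t)$. Our sign convention is $\omega(X_H,\cdot)=-dH$.

Take $J$ with $dr\circ J=-\lambda$ on $\{1\le r\le2\}$. Since $a\neq0$, constant orbits play no role. So we may take Hamiltonians that vanish on $W\cup\{r\le2\}$ and are convex increasing functions of $r$ beyond, up to small perturbations near the non-constant orbits. Take continuation homotopies that are non-increasing in $s$, up to these perturbations.

Let $\varepsilon$ be half the least period of a Reeb orbit. For small enough perturbations, every non-constant orbit $x$ lies in $\{r>2\}$, and
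$$\mathcal A(x):=\int_{S^1}(x^*\lambda-H\,dt)>\varepsilon,\qquad \int_{\mathbb R}\sup\,(\partial_sH)^+\,ds<\varepsilon .$$

**Claim.** *The limits $x_\pm$ of a solution $u$ in the class $a$ are freely homotopic in $[1,\infty)\times M$.*

*Proof.* Choose a regular value $\rho\in(1,2)$ of $r\circ u$. Let $Z$ be the component of $u^{-1}\{r\ge\rho\}$ that contains the end $s\to-\infty$. Its boundary is a finite union of circles, near which $u$ is $J$-holomorphic. If $\zeta$ is a positively oriented tangent vector to $\partial Z$, then $i\zeta$ points into $Z$. Hence
$$u^*\lambda(\zeta)=-d(r\circ u)(i\zeta)\le0 .$$
If $Z$ did not contain the other end, Stokes' theorem would give the contradiction
$$-\varepsilon<\int_Z\big(|\partial_su|^2-\partial_sH\big)\,ds\,dt=\int_{\partial Z}u^*\lambda-\mathcal A(x_-)<-\varepsilon .$$

So the connected set $Z$ contains both ends, and its complement is a finite union of discs. The boundary of each disc maps to a loop in $\{\rho\}\times M$ that is contractible in $\widehat W$. By $\pi_1$-injectivity, this loop is contractible in $\{\rho\}\times M$. Redefining $u$ on the discs gives the required homotopy. $\square$

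Thus the complexes, the continuation maps and the spectral sequence all split over the free homotopy classes of $M$, as used in (3).
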